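\documentclass[12pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=30mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Haus}{\dim_{\mathrm{H}}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}

\title[Linear equations in Piatetski-Shapiro sequences]{Linear equations in Piatetski-Shapiro sequences\\ without exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11D04, Secondary: 11K55}
\keywords{Piatetski-Shapiro sequence, Hausdorff dimension, Diophantine approximation, finite differences}

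\begin{document}

\begin{abstract}
Write $\PS(\alpha)=\{\lfloor n^\alpha\rfloor\colon n\in\N\}$, where $\alpha>1$ is not an integer. Consider an equation $y=ax+b$, with $a\neq1$ and $0\leq b<a$, that has infinitely many solutions in positive integers. Saito proved that it has infinitely many solutions in $\PS(\alpha)$ whenever $1<\alpha<2$, and that for $2<s<t$ the exponents $\alpha\in(s,t)$ with this property form a set of Hausdorff dimension $2/s$. We give a short proof of both statements. The exponential sums and discrepancy estimates of the original proof are replaced by repeated use of one fact: a sequence that moves around the circle in small steps spends a long time in every arc.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lfloor x\rfloor$ and $\{x\}$ stand for the integer and fractional parts of a real number $x$. Given a non-integral $\alpha>1$, we write $\PS(\alpha)=\{\lfloor n^\alpha\rfloor\colon n\in\N\}$ for the set of values of the \textit{Piatetski-Shapiro sequence with exponent} $\alpha$. The equation
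\begin{equation}\label{Equation-main}
y=ax+b
\end{equation}
is called \textit{solvable} in a set $X\subseteq\N$ when infinitely many pairs $(x,y)\in X^2$ with $x\neq y$ satisfy it. Suppose that $a\notin\{0,1\}$ and that \eqref{Equation-main} is solvable in $\N$. Glasscock \cite{Glasscock17,Glasscock20} showed that \eqref{Equation-main} is then solvable in $\PS(\alpha)$ for almost all $\alpha\in(1,2)$ and for almost no $\alpha>2$. For $0\leq b<a$, Saito sharpened both statements. The purpose of this article is to give a simpler proof of his theorem, in which $\Haus$ denotes the Hausdorff dimension.

\begin{theorem}[{Saito \cite[Theorem~1.1]{Saito}}]\label{Theorem-main}
Suppose that the real numbers $a,b$ satisfy $a\neq1$ and $0\leq b<a$, and that \eqref{Equation-main} is solvable in $\N$. Then \eqref{Equation-main} is solvable in $\PS(\alpha)$ whenever $1<\alpha<2$, and
\[
\Haus\{\alpha\in(s,t)\colon \text{\eqref{Equation-main} is solvable in $\PS(\alpha)$}\}=\frac{2}{s}
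\]
whenever $2<s<t$.
\end{theorem}

The only earlier proof known to us is the one in \cite{Saito}, and we keep its outline. Glasscock \cite{Glasscock17} reduced the problem to rational approximation of $a^{1/\alpha}$ with a side condition modulo $1$. Saito takes a good approximation $p/q$ of $a^{1/\alpha}$, looks for a solution of the form $(\lfloor(kq)^\alpha\rfloor,\lfloor(kp)^\alpha\rfloor)$, and concludes with the theorems of Dirichlet and Jarn\'{\i}k. A common multiplier $k$ had also been used by Matsusaka and Saito \cite{MatsusakaSaito} for equations in three variables.

The difficulty lies in finding $k$. It must place $(kq)^\alpha$ in a prescribed interval modulo a fixed integer, and it must not exceed $q^\delta$, where $\delta>0$ may be very small. In \cite{Saito} this is achieved by two discrepancy lemmas. They rest on the Erd\H{o}s--Tur\'an inequality and van der Corput's higher derivative test, and the order of the derivative has to be chosen so that two competing error terms are both small.

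We find $k$ directly. If the differences of a sequence are small and positive modulo $1$ for long enough, then the sequence enters any given arc and stays there for a long time. By induction, the same is true when the hypothesis is imposed on the $r$-th differences (Lemma~\ref{Lemma-steps}). For $k\mapsto(kq)^\alpha$, the $r$-th differences have the required size when $k$ is of order $q^{\alpha/(r-\alpha)}$, and this is below $q^\delta$ once $r$ is large (Lemma~\ref{Lemma-multiplier}). No exponential sum and no equidistribution theorem is needed. The first assertion of Theorem~\ref{Theorem-main} thus follows from calculus and Dirichlet's theorem. The second uses Jarn\'{\i}k's theorem in place of Dirichlet's, as it does in \cite{Saito}.

The ingredients of this argument have precedents. That small steps cannot jump over an arc is folklore, and induction on the order of differences is the pattern of van der Corput's extension of Fej\'er's theorem \cite[Chapter~1, Section~3]{KuipersNiederreiter}. Higher derivatives or differences modulo $1$ are also used to control sequences such as $(n^\alpha)$ on short blocks by Frantzikinakis and Wierdl \cite{FrantzikinakisWierdl}, by Bergelson, Moreira and Richter \cite{BMR}, and by Reilly \cite{Reilly}. Our contribution is to observe that the elementary induction is uniform in the sequence, and so can replace the discrepancy estimates in the proof of Theorem~\ref{Theorem-main}.

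\begin{notation}
We put $\N=\{1,2,\ldots\}$ and $\lceil x\rceil=-\lfloor-x\rfloor$. All intervals have positive length. An \textit{$L$-block} is a set of $L$ consecutive positive integers. For $I\subseteq\R$ and $c>0$, we write $cI=\{cz\colon z\in I\}$ and $I+c\Z=\{z+cj\colon z\in I,\ j\in\Z\}$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $q\to\infty$ with the equation and the exponents fixed.
\end{notation}

\section{Preparations}

The difference operator is $\Delta f(n)=f(n+1)-f(n)$, and $\Delta^r$ is its $r$-th iterate. If $f$ is smooth on $(0,\infty)$, then $r$ applications of the fundamental theorem of calculus give
\begin{equation}\label{Equation-difference}
\Delta^rf(n)=\int_{[0,1]^r}f^{(r)}(n+h_1+\cdots+h_r)\,dh_1\cdots dh_r.
\end{equation}

We use three standard properties of the Hausdorff dimension \cite{Falconer}: it is monotone under inclusion, it is preserved by bi-Lipschitz maps, and the dimension of a countable union is the supremum of the dimensions of its members.

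For $\gamma>1$, let $\cW(\gamma)$ be the set of $\theta\in\R$ for which there is a constant $K>0$ such that
\begin{equation}\label{Inequality-approximation}
\left|\theta-\frac pq\right|\leq\frac{K}{q^\gamma}\quad\text{for infinitely many }(p,q)\in\Z\times\N.
\end{equation}
Each $q$ occurs in only finitely many of these pairs, so $q\to\infty$ along them. The sets $\cW(\gamma)$ decrease as $\gamma$ increases, and they contain all rationals, because $p/q$ need not be in lowest terms. Dirichlet's approximation theorem says that \eqref{Inequality-approximation} holds for every real $\theta$ when $\gamma=2$ and $K=1$. In particular, $\cW(2)=\R$.

\begin{theorem}[{Jarn\'{\i}k; see \cite[Theorem~10.3]{Falconer}}]\label{Theorem-Jarnik}
Let $\gamma>2$. The set $\cA(\gamma)$ of those $\theta\in[0,1]$ which satisfy \eqref{Inequality-approximation} with $K=1$ has Hausdorff dimension $2/\gamma$.
\end{theorem}

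\section{Lemmas}

The first two lemmas produce the multiplier $k$. The third localizes Jarn\'{\i}k's theorem.

\begin{lemma}\label{Lemma-steps}
Let $r,L\in\N$ and let $I$ be an interval. There are $\eta>0$ and $M\in\N$, depending only on $r$, $L$ and $I$, such that the following holds for every $f\colon\N\to\R$. Each $M$-block on which $\Delta^rf\in[\eta,2\eta]+\Z$ contains an $L$-block on which $f\in I+\Z$.
\end{lemma}

\begin{proof}
First let $r=1$. Choose $w\in\R$ and $\eta>0$ with $[w,w+2L\eta]\subseteq I$, and put $M=\lceil1/\eta\rceil+L$. Let the given $M$-block begin at $m$. By adding integers to $f(m),\ldots,f(m+M)$ in turn, we may assume that $w-1\leq f(m)<w$ and that $\eta\leq\Delta f\leq2\eta$ on the block. Then $f$ reaches $w$ within $\lceil1/\eta\rceil$ steps, so $f(k-1)<w\leq f(k)$ for some $k$ with $m<k\leq m+\lceil1/\eta\rceil$. The integers $k,\ldots,k+L-1$ belong to the block, and
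\[
w\leq f(k)\leq\cdots\leq f(k+L-1)<w+2L\eta,
\]
as required.

Now let $r>1$ and argue by induction. Take $(\eta',M')$ from the case $r=1$ for the length $L$ and the interval $I$. Then take $(\eta,M)$ from the case $r-1$ for the length $M'$ and the interval $[\eta',2\eta']$. An $M$-block on which $\Delta^{r-1}(\Delta f)\in[\eta,2\eta]+\Z$ contains an $M'$-block on which $\Delta f\in[\eta',2\eta']+\Z$, and this in turn contains an $L$-block on which $f\in I+\Z$.
\end{proof}

\begin{lemma}\label{Lemma-multiplier}
Let $\alpha>1$ be non-integral, let $c,\delta>0$, and let $I$ be an interval. For every sufficiently large $q$, there is a positive integer $k\leq q^\delta$ with $(kq)^\alpha\in I+c\Z$.
\end{lemma}

\begin{proof}
Fix an integer $r>\alpha+\alpha/\delta$ such that
\[
C=\alpha(\alpha-1)\cdots(\alpha-r+1)>0.
\]
This is possible because the product never vanishes, and it alternates in sign for $r>\alpha$. Take $\eta$ and $M$ from Lemma~\ref{Lemma-steps} for this $r$, the length $L=1$ and the interval $c^{-1}I$. They do not depend on $q$.

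Put $f(x)=(qx)^\alpha/c$. Then
\[
f^{(r)}(x)=2\eta\left(\frac Xx\right)^{r-\alpha},\qquad\text{where}\quad X=\left(\frac{Cq^\alpha}{2c\eta}\right)^{1/(r-\alpha)}.
\]
Hence $\eta\leq f^{(r)}\leq2\eta$ on $[X,\lambda X]$, where $\lambda=2^{1/(r-\alpha)}>1$. Since $0<\alpha/(r-\alpha)<\delta$, for all large $q$ we have
\[
X+M+r\leq\lambda X\leq q^\delta.
\]
By \eqref{Equation-difference}, it follows that $\eta\leq\Delta^rf\leq2\eta$ on the $M$-block beginning at $\lceil X\rceil$. Lemma~\ref{Lemma-steps} gives an element $k$ of this block with $f(k)\in c^{-1}I+\Z$. Thus $(kq)^\alpha\in I+c\Z$ and $k\leq X+M\leq q^\delta$.
\end{proof}

\begin{lemma}\label{Lemma-local}
If $\gamma>2$ and $J$ is an interval, then $\Haus(\cW(\gamma)\cap J)=\Haus\cW(\gamma)=2/\gamma$.
\end{lemma}

\begin{proof}
The set $\cW(\gamma)$ is invariant under rational translations: adding $m/n$ to both $\theta$ and $p/q$, where $m\in\Z$ and $n\in\N$, preserves \eqref{Inequality-approximation} with $nq$ and $Kn^\gamma$ in place of $q$ and $K$. The rational translates of $J$ cover $\R$, so $\cW(\gamma)$ is a countable union of translates of $\cW(\gamma)\cap J$. This proves the first equality. For the second, take $J=[0,1]$ and note that
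\[
\cA(\gamma)\subseteq\cW(\gamma)\cap[0,1]\subseteq\cA(\beta)\qquad(2<\beta<\gamma).
\]
Now apply Theorem~\ref{Theorem-Jarnik} and let $\beta\to\gamma$.
\end{proof}

\section{Key Propositions}

We now relate solvability to the approximation of $a^{1/\alpha}$. The two statements below correspond to Propositions~4.1 and~4.2 in the arXiv version of \cite{Saito}, and the first is proved as it is there.

\begin{proposition}\label{Proposition-necessary}
Let $a>0$, $b\in\R$ and $\alpha>1$. If \eqref{Equation-main} is solvable in $\PS(\alpha)$, then $a^{1/\alpha}\in\cW(\alpha)$.
\end{proposition}

\begin{proof}
There are pairs $(p,q)\in\N^2$ with $q\to\infty$ and $\lfloor p^\alpha\rfloor=a\lfloor q^\alpha\rfloor+b$. They satisfy $(p/q)^\alpha=a+O(q^{-\alpha})$, so $p/q=a^{1/\alpha}+O(q^{-\alpha})$ by the mean value theorem.
\end{proof}

\begin{proposition}\label{Proposition-sufficient}
Let $a,b$ be as in Theorem~\ref{Theorem-main}, and let $\alpha>1$ be non-integral. If $a^{1/\alpha}\in\cW(\gamma)$ for some $\gamma>\alpha$, then \eqref{Equation-main} is solvable in $\PS(\alpha)$.
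\end{proposition}

\begin{proof}
Take two solutions $(u,v)$ and $(u+c,v+d)$ of \eqref{Equation-main} in $\N^2$, with $c>0$. Then $d=ac$, and $(u+jc,v+jd)$ is an integer solution for each $j\in\Z$. Since $v/a=u+b/a$ lies in $[u,u+1)$, the open intervals $(u,u+1)$ and $(v/a,(v+1)/a)$ overlap. We may therefore fix a compact interval $I$ with
\begin{equation}\label{Inclusion-I}
I\subseteq(u,u+1)\quad\text{and}\quad aI\subseteq(v,v+1).
\end{equation}
Fix also $\delta>0$ with $(1+\delta)\alpha<\gamma$.

By hypothesis, there are pairs $(p,q)$ with $q\to\infty$ and $p/q=a^{1/\alpha}+O(q^{-\gamma})$. For large $q$ we have $p\in\N$ and $(p/q)^\alpha=a+O(q^{-\gamma})$, and Lemma~\ref{Lemma-multiplier} provides a positive integer $k\leq q^\delta$ such that
\[
(kq)^\alpha=z+jc\qquad\text{with }z\in I\text{ and }j\in\Z.
\]
Consequently,
\[
(kp)^\alpha=a(kq)^\alpha+O\bigl(q^{(1+\delta)\alpha-\gamma}\bigr)=az+jd+o(1).
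\]
As $aI$ is compact, \eqref{Inclusion-I} shows that for large $q$
\[
\bigl(\lfloor(kq)^\alpha\rfloor,\lfloor(kp)^\alpha\rfloor\bigr)=(u+jc,\,v+jd).
\]
This is a solution of \eqref{Equation-main} in $\PS(\alpha)^2$. Its first coordinate tends to infinity with $q$, so we obtain infinitely many solutions. At most one of them has $x=y$, because $a\neq1$.
\end{proof}

\section{Proof of Theorem~\ref{Theorem-main}}

Let $1<\alpha<2$. Dirichlet's theorem gives $a^{1/\alpha}\in\cW(2)$, so Proposition~\ref{Proposition-sufficient} with $\gamma=2$ shows that \eqref{Equation-main} is solvable in $\PS(\alpha)$.

Now let $2<s<t$, and let $E$ be the set of $\alpha\in(s,t)$ for which \eqref{Equation-main} is solvable in $\PS(\alpha)$. Since $a\neq1$, the map $\varphi(\alpha)=a^{1/\alpha}$ has a continuous, non-vanishing derivative on $[s,t]$. It is therefore bi-Lipschitz there, and $\Haus\varphi(E)=\Haus E$. Take any $\gamma\in(s,t)$ so close to $s$ that $(s,\gamma)$ contains no integer. Propositions~\ref{Proposition-sufficient} and~\ref{Proposition-necessary} give, respectively, the inclusions
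\[
\cW(\gamma)\cap\varphi\bigl((s,\gamma)\bigr)\subseteq\varphi(E)\subseteq\cW(s).
\]
By Lemma~\ref{Lemma-local}, we have $2/\gamma\leq\Haus E\leq2/s$. Letting $\gamma\to s$ completes the proof. \qed

\begin{remark}
The hypothesis $0\leq b<a$ was used, apart from ensuring $a>0$, only to find an interval satisfying \eqref{Inclusion-I}. For $a>0$ such an interval exists exactly when $-1<b<a$, so the proof covers this whole range. The cases with $b<0$ also follow by exchanging $x$ and $y$, as noted in \cite{Glasscock17}.
\end{remark}

\begin{remark}
The discrepancy estimates of \cite{Saito} say more than Lemma~\ref{Lemma-multiplier}: they count the admissible multipliers in a dyadic range, with a power-saving error term. Our argument gives no such asymptotic formula. Theorem~\ref{Theorem-main}, however, requires only one multiplier for each approximation $p/q$.
\end{remark}

\begin{thebibliography}{BMR20}

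\bibitem[BMR20]{BMR}
V.~Bergelson, J.~Moreira and F.~K. Richter, \emph{Single and multiple recurrence along non-polynomial sequences}, Adv. Math. \textbf{368} (2020), 107146.

\bibitem[Fal03]{Falconer}
K.~Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, 2nd ed., Wiley, 2003.

\bibitem[FW09]{FrantzikinakisWierdl}
N.~Frantzikinakis and M.~Wierdl, \emph{A Hardy field extension of Szemer\'edi's theorem}, Adv. Math. \textbf{222} (2009), 1--43.

\bibitem[Gla17]{Glasscock17}
D.~Glasscock, \emph{Solutions to certain linear equations in Piatetski-Shapiro sequences}, Acta Arith. \textbf{177} (2017), 39--52.

\bibitem[Gla20]{Glasscock20}
D.~Glasscock, \emph{A perturbed Khinchin-type theorem and solutions to linear equations in Piatetski-Shapiro sequences}, Acta Arith. \textbf{192} (2020), 267--288.

\bibitem[KN74]{KuipersNiederreiter}
L.~Kuipers and H.~Niederreiter, \emph{Uniform Distribution of Sequences}, Wiley, 1974.

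\bibitem[MS21]{MatsusakaSaito}
T.~Matsusaka and K.~Saito, \emph{Linear Diophantine equations in Piatetski-Shapiro sequences}, Acta Arith. \textbf{200} (2021), 91--110.

\bibitem[Rei26]{Reilly}
M.~Reilly, \emph{A criterion for weighted uniform distribution along functions from a Hardy field}, preprint (2026), arXiv:2606.08040.

\bibitem[Sai22]{Saito}
K.~Saito, \emph{Linear equations with two variables in Piatetski-Shapiro sequences}, Acta Arith. \textbf{202} (2022), 161--171; arXiv:2011.05069.

\end{thebibliography}

\end{document}
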